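# Instance-Optimal Estimation of the Degree Distribution of a Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of approximating the degree distribution of an $n$-vertex graph, at all scales simultaneously, with few vertex, degree and neighbor queries. Known lower bounds concern specially built graphs. We prove a lower bound that holds for every graph and depends only on its degree sequence. It applies even to an algorithm designed for that graph, provided that the algorithm is correct on all inputs.

We then give a sampling algorithm that knows only $n$ and attains the bound on every graph, up to polylogarithmic factors and a logarithmic slack in the accuracy. Analogous results hold when only the tail of the distribution is wanted, and when random edges are available. On some graphs the number of queries drops from linear to polylogarithmic.

No slack is needed for graphs with $h$-index $O(\sqrt n)$, which include all graphs of bounded average degree. For fixed accuracy, we determine the complexity of each such graph up to a constant factor. The best ratio to this complexity that a single algorithm can guarantee is $\Theta(\log\log n)$.

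## 1 Introduction

For a graph with $n$ vertices and $m$ edges, the *cumulative degree distribution* gives the number $N(d)$ of vertices of degree at least $d$, for every $d$. It is one of the basic statistics of a network. Much of its interest lies in the tail, where a few vertices have very large degree, so a useful approximation must have small relative error at every scale.

Large graphs are often accessible only through queries. Uniformly sampled vertices miss the tail, and following random edges finds it only at a cost that varies widely from graph to graph. This paper determines that cost as a function of the degree sequence.

### 1.1 Previous work

Sublinear algorithms for degree statistics go back to the work of Feige [10] and of Goldreich and Ron [11] on the average degree. Approximation of the whole distribution was studied for streams in [13].

In the query model, Eden, Jain, Pinar, Ron and Seshadhri [6] designed the algorithm SADDLES. For fixed accuracy it makes $O((n/h+m/z^2)\log n)$ queries. Here the *$h$-index* $h$ is the largest integer with $N(h)\ge h$, and $z^2=\min\{dN(d): d\ge1,\ N(d)>0\}$. The guarantee requires sample sizes chosen according to $h$, $z$ and $m$. Problem 98 in the list of open problems on sublinear algorithms [12] asks whether this bound can be improved, whether it has a matching lower bound, and whether the tail alone is easier to learn.

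The closest work is by Bishnu, Chanda and Mishra [4], who address Problem 98 in the worst case over graphs with given $n$, $m$ and $h$. They prove the first lower bound, $\Omega(\min\{n,m/h\})$, and match it up to logarithmic factors using random edge queries. Their hard graphs have at most one vertex of degree above $h$. Their bound matches that of [6] when $z^2=O(h)$ or $m=\Theta(n)$. It leaves open the role of $z$ in general, the complexity of the tail, and the cost of individual graphs.

We compare algorithms graph by graph, in the sense of instance optimality [8]. Our benchmark is a version of randomized certificate complexity [1]. Such guarantees can be unattainable: detecting a fixed subgraph is, with few exceptions, polynomially far from instance optimal [3].

Several of our tools are known. The split into head and tail and the use of inverse-degree weights come from [6], where edges are sampled through a vertex sample as in [7]. Data-dependent stopping rules are classical [5], and sampling algorithms for the $h$-index are studied in [2]. Hiding a small dense subgraph is a standard lower bound device [10, 11], and degree-preserving edge splits are used on special graphs in [9].

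### 1.2 Our contribution

Let $\Delta_1\ge\dots\ge\Delta_n$ be the degrees. We show that the cost of a degree threshold $y$ is essentially

$$\frac{n}{N(y)}\quad\text{if } y\le h,\qquad\qquad \frac ny+\frac{\sum_{i\ge(1+\gamma)y}\Delta_i}{y\,(N(y)+1)}\quad\text{if } y>h,$$

where $\gamma$ is a small slack tied to the accuracy. The cost of the graph is that of its most expensive threshold. The $y$ largest degrees do not enter the formula, because a vertex of degree noticeably above $y$ must have many neighbors among the remaining vertices.

For accuracy $\varepsilon$, we prove the lower bound with $\gamma=5\varepsilon$ on every graph (Theorem 1). We prove the upper bound, up to polylogarithmic factors, with $\gamma=\Theta(\varepsilon/\log n)$ (Theorem 2). Hence one algorithm competes, on every graph, with the best algorithm of accuracy $\Theta(\varepsilon/\log n)$ for that graph. Both theorems cover an arbitrary tail of the distribution and extend to random edge queries. There are graphs on which our algorithm makes polylogarithmically many queries, while the bounds of [6] and [4] are both linear.

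For $h=O(\sqrt n)$ and fixed $\varepsilon$ the results are sharp, with the same accuracy on both sides. The complexity of every such graph is

$$\Theta\left(\frac nh+\frac m{z^2}+\frac m{\Delta_1}\right),$$

and a single algorithm comes within a factor $O(\log\log n)$ of it (Theorem 3). Thus both terms of the bound in [6] are necessary on each of these graphs. The third term is the price of certifying where the tail ends when $z$ is not supplied. The factor $\log\log n$ cannot be reduced (Theorem 4).

Section 2 defines the model and recalls a tail inequality. Section 3 proves the lower bound and Section 4 presents the algorithm. Section 5 treats graphs of small $h$-index, and Section 6 lists what remains open.

## 2 Preliminaries

Let $G$ be a simple graph on $V=\{1,\dots,n\}$ with ordered adjacency lists. We fix an ordering of the vertices by nonincreasing degree, so that the vertex of *rank* $i$ has degree $\Delta_i$. For real $y>0$, let $N(y)$ count the vertices of degree at least $y$, and put

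$$K(y)=N(y)+1,\qquad M(y)=\max\{y,N(y)\},\qquad R(y)=\sum_{i\ge y}\Delta_i .$$

Observe that $N(y)<y$ exactly when $y>h$, that $M(y)\ge h$, and that $\Delta_i\le h$ for $i>h$.

Throughout, $0<\varepsilon\le1/10$, and the integer $a\ge1$ is the smallest degree of interest. The case $a=1$ is the problem of [6].

**Definition 1.** *A function $\tilde N$ is an $\varepsilon$-approximation for $G$ if, for every integer $d\ge a$,*
$$(1-\varepsilon)N((1+\varepsilon)d)\le\tilde N(d)\le(1+\varepsilon)N((1-\varepsilon)d).$$

The *standard queries* of [6] return a uniform vertex, the degree of a vertex, or a uniform neighbor of a vertex. Our general algorithms need only these and the value of $n$. Their competitors may use *local queries*, which return the degree of any vertex, any entry of its adjacency list, or the adjacency of any pair. Two local queries suffice to simulate a standard one.

The *edge model* also provides uniformly random edges, together with a number $\tilde m$ such that $|\tilde m-m|\le\varepsilon m/4$.

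**Definition 2.** *An $\varepsilon$-estimator is an algorithm that, on every $n$-vertex graph, returns an $\varepsilon$-approximation with probability at least $9/10$. Its cost on $G$ is the least integer $q\ge1$ such that it halts within $q$ queries with probability at least $1/2$. We write $\mathrm{opt}_\varepsilon(G)$ for the minimum cost on $G$ of an $\varepsilon$-estimator using local queries.*

We define $\mathrm{opt}^e_\varepsilon(G)$ in the same way for the edge model. There, correctness is required for every valid $\tilde m$, and cost is measured at $\tilde m=m$. The expected number of queries is at least half the median, so our lower bounds also hold in expectation.

For $|\gamma|<1$ define

$$t_\gamma(y)=\frac n{M(y)}+\mathbf 1[y>h]\,\frac{R((1+\gamma)y)}{yK(y)},$$

$$T_\gamma(G)=\sup_{y\ge a}t_\gamma(y),\qquad T^e_\gamma(G)=\sup_{y\ge a}\min\left\{t_\gamma(y),\frac m{yK(y)}\right\}.$$

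The letter $C$ denotes sufficiently large absolute constants. We use the following form of Bernstein's inequality.

**Fact 1.** *Let $X$ be the sum of a Poisson number of independent copies of $J\ge0$, where $\mathbb EJ^r\le r!\,\beta^{r-1}\mathbb EJ$ for all $r\ge2$. (This holds if $J\le\beta$.) For $A\ge\mathbb EX$ and $0<\theta\le1$,*
$$\Pr(|X-\mathbb EX|\ge\theta A)\le2e^{-\theta^2A/(6\beta)}.$$

*Proof.* For $|\lambda|<1/\beta$, expanding the exponential gives $\ln\mathbb Ee^{\lambda(X-\mathbb EX)}\le A\lambda^2\beta/(1-|\lambda|\beta)$. Apply Markov's inequality with $\lambda=\pm\theta/(3\beta)$. □

## 3 Lower bound on the number of queries

Fix $G$ and $y\ge a$, and let

$$d=\lceil y/(1-\varepsilon)\rceil,\qquad D=\lceil(1+\varepsilon)d\rceil,\qquad k=2K(y).$$

Then $D\le(1+3\varepsilon)y+3\le5y$. A graph $G'$ on $V$ *conflicts* with $G$ if it has at least $k$ vertices of degree at least $D$. Conflicting graphs have no common $\varepsilon$-approximation, since $G$ requires $\tilde N(d)\le(1+\varepsilon)N(y)$ and $G'$ requires $\tilde N(d)\ge(1-\varepsilon)k$.

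A query *exposes* an edge of $G$ if it reads one of the two list entries of that edge or tests its endpoints for adjacency. An *$\eta$-hidden modification* is a random triple $(G',Z,F)$, with $Z\subseteq V$ and $F\subseteq E(G)$, that has the following properties:

**H1:** $G'$ conflicts with $G$ with probability at least $9/10$;

**H2:** a local query has the same answer in $G$ and $G'$, unless it names a vertex of $Z$ or exposes an edge of $F$;

**H3:** each vertex lies in $Z$, and each edge lies in $F$, with probability at most $\eta$;

**H4:** $G$ and $G'$ differ in at most $\mu=24yK(y)$ edges.

**Lemma 1.** *If an $\eta$-hidden modification exists, then $\mathrm{opt}_\varepsilon(G)=\Omega(1/\eta)$ and $\mathrm{opt}^e_\varepsilon(G)=\Omega(\min\{1/\eta,\varepsilon m/\mu\})$.*

*Proof.* Take an estimator of cost $q$ on $G$, and run it on $G$ and $G'$ with the same coins. The run on $G$ is independent of $(G',Z,F)$. Each query names at most two vertices and exposes at most one edge. Hence, with probability at least $1/2-3q\eta$, the two runs coincide and halt. If they do and $G'$ conflicts with $G$, one of them errs. Therefore
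$$1/2-3q\eta-1/10\le2/10,$$
which proves the first bound.

The second bound is trivial if $\mu>\varepsilon m/8$. Otherwise $\tilde m=m$ is valid for both graphs. Given $G'$ and a uniform edge of $G$, we can draw a uniform edge of $G'$ that differs from it with probability at most $\mu/m$. The same argument then applies with $3\eta+\mu/m$ in place of $3\eta$. □

The main step is to build a hidden modification from the edges that $G$ already has. Suppose that $y>h$. Let $r_0=\lceil(1+5\varepsilon)y\rceil$, and consider the indices $j\ge0$ with $r_j=2^jr_0\le n$. Put

$$b_j=\Delta_{r_j},\qquad \omega_j=\frac{r_jb_j}{yk}.$$

Note that $b_j\le h<y$. Call $j$ *rich* if $b_j\ge Ck/\varepsilon^3$, and let $W$ be the sum of $\omega_j$ over the rich indices.

**Lemma 2.** *If $W>0$, there is an $O(1/(\varepsilon^2W))$-hidden modification.*

*Proof.* Let $U_0$ contain the vertices of rank at most $r_0$. For $j\ge1$, let $U_j$ contain those of rank in $(r_{j-1},r_j]$. These sets are disjoint, and $|U_j|\ge\max\{r_0,r_j/2\}$.

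Choose a rich $j$ with probability $\omega_j/W$, and write $b=b_j$. Richness gives $\varepsilon y\ge3$ and $r_0\le2y$. Call a vertex *light* if its degree is below $y$. Every vertex of $U_j$ has at least $b-N(y)\ge b/2$ light neighbors. Set

$$\lambda=\left\lceil\frac{1600\,ky}{\varepsilon b}\right\rceil,\qquad p=\frac{\lambda}{\varepsilon n}\le\frac{3200\,ky}{\varepsilon^2bn}\le\frac{3200\,\varepsilon}{C}.$$

Make the following choices independently.

1. Choose a uniform sequence of $2k$ distinct vertices, the *hubs*.
2. Declare each vertex a *sink* with probability $p$.
3. For each position in the hub sequence, choose $r_0$ distinct vertices of $U_j$ uniformly. For each chosen $u$, choose a uniform light neighbor $v$. If $w$ is the hub in that position, call $(w,u,v)$ a *request*.

Let $Z$ contain the hubs and sinks, and let $F$ contain the edges $uv$ of all requests. A request $(w,u,v)$ is *good* if:

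- (a) $u,v\notin Z$;
- (b) no other request uses the edge $uv$;
- (c) fewer than $\lambda$ other requests have third entry $v$;
- (d) at least $\lambda$ sinks are distinct from $v$, are not hubs, and are not adjacent to $v$.

For every good request with $uw\notin E(G)$, delete $uv$ and add $uw$ and $vs$, where $s$ is a sink as in (d). By (c), we can use different sinks for different requests with the same $v$. In the lists of $u$ and $v$, the new neighbors take the positions of the deleted ones. In the lists of $w$ and $s$, they are appended.

Every deleted edge has both ends outside $Z$, and every added edge has exactly one end in $Z$. The added edges are distinct and absent from $G$. Thus the resulting graph $G'$ is simple and all degrees outside $Z$ are preserved, which gives **H2**. At most $3\cdot2kr_0\le24yK(y)$ edges change, which gives **H4**.

To prove **H1**, condition on the entries $u,v$ of one request.

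- Condition (a) fails with probability at most $2(2k/n+p)$.
- Each hub has at most two requests with second entry in $\{u,v\}$. Hence (b) fails with probability at most $2k\cdot2\cdot(2/b)$.
- The expected number of other requests with third entry $v$ is at most $2kr_0\cdot(2/b)\le8ky/b$. Hence (c) fails with probability at most $\varepsilon/200$.
- Since $v$ is light and $n\ge(1+5\varepsilon)y$, at least $n-y-3k\ge2\varepsilon n$ vertices qualify in (d) if they are sinks. The number of sinks among them is binomial with mean at least $2\lambda$. By Chebyshev's inequality, (d) fails with probability at most $2/\lambda$.

For large $C$, each of these four probabilities is at most $\varepsilon/200$. A hub therefore has at most $\varepsilon y/25$ bad requests in expectation, and it has more than $\varepsilon y$ with probability at most $1/25$. By Markov's inequality, with probability at least $23/25$ there are $k$ hubs with at most $\varepsilon y$ bad requests each. Every good request leaves $w$ adjacent to $u$, so these hubs have degree at least $(1+4\varepsilon)y\ge D$.

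It remains to check **H3**. Given $j$, an edge is requested from a specified endpoint in $U_j$ with probability at most
$$2k\cdot\frac{r_0}{|U_j|}\cdot\frac2b\le\frac{16}{\omega_j}.$$
Since the sets $U_j$ are disjoint, each edge lies in $F$ with probability at most $32/W$. Given $j$, a vertex lies in $Z$ with probability at most $2k/n+p=O(r_j/(\varepsilon^2n\omega_j))$. Averaging over $j$ and using $\sum_jr_j\le2n$ gives $O(1/(\varepsilon^2W))$. □

**Theorem 1.** *For every graph $G$,*
$$\mathrm{opt}_\varepsilon(G)=\Omega(\varepsilon^3T_{5\varepsilon}(G))\qquad\text{and}\qquad\mathrm{opt}^e_\varepsilon(G)=\Omega(\varepsilon^3T^e_{5\varepsilon}(G)).$$

*Proof.* Fix $y\ge a$, and note that $k+D\le9M(y)$. If $k+D\le n$, choose uniformly two disjoint vertex sets of sizes $k$ and $D$, and add all missing edges between them. With $Z$ their union and $F=\emptyset$, this is a $(9M(y)/n)$-hidden modification. If $k+D>n$, the conclusions of Lemma 1 for $\eta=9M(y)/n$ hold trivially. This settles the case $y\le h$.

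For $y>h$ we have $M(y)=y$. Grouping the ranks into the intervals $[r_j,2r_j)$ gives

$$\frac{R((1+5\varepsilon)y)}{yK(y)}\le2\sum_j\omega_j\le2W+\frac{4Cn}{\varepsilon^3y},$$

because an index that is not rich has $\omega_j<Cr_j/(\varepsilon^3y)$. Hence $\max\{n/y,\varepsilon^2W\}=\Omega(\varepsilon^3t_{5\varepsilon}(y))$. Apply Lemma 1 to the better of the two modifications, and take the supremum over $y$. □

Neither modification lowers any degree. The theorem therefore remains true for algorithms that are promised a pointwise lower bound on $N$ satisfied by $G$, such as the power law lower bound considered in [6].

## 4 Algorithm for approximating the degree distribution

We first describe a procedure, Count, that estimates $N(y)$ for all $y$ in a finite set $Y\subseteq[1,n]$. It samples vertices at increasing rates until each threshold is either well estimated or large. Each remaining threshold $y$ is handled by following edges out of sampled vertices. Roughly the $y$ highest ranks are never used as starting points for $y$.

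A *sample of rate $p$* consists of a Poisson number, with mean $pn$, of independent uniform vertices. We query the degree of each sampled copy and give it an independent uniform tag in $[0,1]$. Its *key* is the pair (degree, tag), and keys are ordered lexicographically. A *probe* from a vertex draws a uniform neighbor and queries the degree of that neighbor.

---

**Algorithm 1:** Count$(Y,\alpha,\delta)$, for $0<\alpha,\delta\le1/10$

1. Set $\Lambda=C\alpha^{-3}\ln(|Y|\log_2(4n)/\delta)$.
2. For $g=n,n/2,n/4,\dots$, draw a fresh sample of rate $p=\Lambda/g$. Let $X_y$ be the number of its copies of degree at least $y$, divided by $p$. Stop when $\max\{y,X_y\}\ge g$ for all $y\in Y$.
3. Return $X_y$ for each $y$ with $X_y\ge g/2$. Call the other thresholds *pending*.
4. Draw two fresh samples $S_1,S_2$ of rate $p$. For pending $y$, a key is *$y$-eligible* if it is below the $\lceil(1-3\alpha/4)py\rceil$-th largest key of $S_1$. If $S_1$ is too small, no key is $y$-eligible.
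5. Attach to each copy $u$ in $S_2$ an independent Poisson process on $[0,\infty)$ of intensity $\deg(u)/p$. Each arrival is a probe from $u$. A probe is executed when first needed, and its result is stored.
6. For each pending $y$, and for $\kappa=2^{\lceil\log_2n\rceil},\dots,4,2,1$:
   - Set $\rho=\Lambda/(y\kappa)$ and $X=0$. Consider the probes that arrive by time $\rho$ at $y$-eligible copies.
   - For each such probe that returns a vertex $v$ with $\deg(v)\ge y$, make fresh probes from $v$, with fresh tags, until a $y$-eligible key appears. If this takes $\tau$ probes, add $\tau/(\rho\deg(v))$ to $X$.
   - If $X\ge\kappa$ or $\kappa=1$, return $X$ for $y$ and move to the next threshold.

---

The procedure halts almost surely, because a vertex $v$ is reached only from an eligible neighbor. Let $Y^+=\{y\in Y:y>h\}$.

**Lemma 3.** *There is an event $\mathcal E$ of probability at least $1-\delta$ on which Count returns a value in $(1\pm\alpha)N(y)$ for every $y\in Y$. The number $Q$ of queries satisfies*

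$$\mathbb E[Q\mathbf 1_{\mathcal E}]=O(\Lambda)\left(\max_{y\in Y}\frac n{M(y)}+\sum_{y\in Y^+}\frac ny+\frac{R((1-\alpha)\min Y^+)}{\min_{y\in Y^+}yK(y)}\right),\tag{1}$$

*where the last two terms are absent if $Y^+=\emptyset$.*

*Proof.* Let $\theta=\alpha/10$. We regard the estimates of all levels as defined, whether or not the procedure reaches them. The event $\mathcal E$ is the intersection of the events (2)–(5) below. There are $O(|Y|\log n)$ of them. By Fact 1, each fails with probability $O(e^{-\Omega(\alpha^3\Lambda)})$, given that those of the earlier steps hold.

*Vertex sampling.* Step 2 stops at the latest when $g\le1$. For every level $g$ and every $y\in Y$, we require
$$|X_y-N(y)|\le\theta\max\{N(y),g\}.\tag{2}$$
Under (2), the loop stops once $g\le\min_YM(y)/2$. The final $g$ is thus at least $\min_YM(y)/4$, and Steps 2–4 contribute the first term of (1).

If $X_y\ge g/2$, then $N(y)\ge g/3$, and the error is at most $3\theta N(y)$. If $y$ is pending, then $N(y)<g\le y$. Hence every pending $y$ satisfies $y>h$ and $py\ge\Lambda$.

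*Eligibility.* Fix a pending $y$. Given $S_1$, let $\chi(u)$ be the probability that vertex $u$ with a fresh tag is $y$-eligible, and let $x=\sum_u(1-\chi(u))$. Map each key to the measure of the set of larger keys, where every vertex carries measure one. This turns $S_1$ into a Poisson process of intensity $p$ on $[0,n]$, and $x$ is its $\lceil(1-3\alpha/4)py\rceil$-th point. We require
$$(1-\alpha)y\le x\le(1-\alpha/2)y.\tag{3}$$
A violation forces the number of points in $[0,(1-\alpha)y]$ or in $[0,(1-\alpha/2)y]$ to deviate from its mean by at least $\alpha py/4$, so Fact 1 applies.

Under (3), we have $\sum_u\chi(u)\deg(u)\le R((1-\alpha)y)$. Moreover, every $v$ with $\deg(v)\ge y$ satisfies
$$f(v):=\sum_{u\sim v}\chi(u)\ge\deg(v)-x\ge\alpha y/2.$$

*The second sample.* Define
$$\psi(u)=\sum_{v\sim u,\ \deg(v)\ge y}\frac1{f(v)}\le\frac{2N(y)}{\alpha y}.$$
Let $A_y$ be the sum of $\psi(u)/p$ over the $y$-eligible copies in $S_2$. Its mean is $\sum_u\chi(u)\psi(u)=N(y)$, and each term is at most $2N(y)/(\alpha\Lambda)$. We require
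$$|A_y-N(y)|\le\theta N(y),\tag{4}$$
which is automatic if $N(y)=0$.

*The probes.* Condition on $S_2$ as well. At level $\kappa$, each eligible copy reaches each of its neighbors a Poisson number of times, with mean $\rho/p$. The variable $\tau$ is geometric with success probability $f(v)/\deg(v)$, so $\mathbb E\tau^r\le r!\,(\deg(v)/f(v))^r$. Thus $X$ has mean $A_y$, and Fact 1 applies with $\beta=2/(\rho\alpha y)=2\kappa/(\alpha\Lambda)$. For every level we require
$$|X-A_y|\le\theta\max\{N(y),\kappa\}.\tag{5}$$

If $N(y)=0$, then $X=0$ at every level. Otherwise, (4) and (5) show that the last level satisfies $N(y)\ge(1-2\theta)\kappa$. The error is then at most $2\theta N(y)/(1-2\theta)\le\alpha N(y)$.

*The cost of Step 6.* The loop stops once $\kappa\le N(y)/2$. Every level reached therefore has $\kappa\ge\max\{1,N(y)/4\}\ge K(y)/5$. In the following expectations we condition only on Step 2 and $S_1$, satisfying (2) and (3).

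Eligibility becomes more restrictive as $y$ grows. So every stored probe starts at a copy eligible for the smallest pending threshold, and arrives by time $5\Lambda/\min_{Y^+}yK(y)$. The expected number of such arrivals is bounded by the third term of (1).

At level $\kappa$ of threshold $y$, the expected number of fresh probes is
$$\sum_{\deg(v)\ge y}\rho f(v)\cdot\frac{\deg(v)}{f(v)}\le\rho nN(y).$$
Summing over the levels with $\kappa\ge K(y)/5$ gives at most $10\Lambda n/y$. This is the second term of (1). □

For a single threshold, (1) is $O(\Lambda t_{-\alpha}(y))$, whereas Theorem 1 involves a positive slack. We bridge the difference by trying several nearby thresholds in parallel.

**Theorem 2.** *Let $\ell=\lceil2\log_2n\rceil+1$ and $\alpha=\varepsilon/(12\ell)$. There is an $\varepsilon$-estimator, using standard queries, whose cost on every graph $G$ is at most*
$$(\varepsilon^{-1}\log n)^{O(1)}\,(1+T_\alpha(G))\le(\varepsilon^{-1}\log n)^{O(1)}\,\mathrm{opt}_{\alpha/5}(G).$$
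*In the edge model, the same holds with $T^e_\alpha$ and $\mathrm{opt}^e_{\alpha/5}$.*

*Proof.* Let $x_j=a(1+\varepsilon/2)^j$. For each $j$ with $x_j\le n$, consider the candidates $y_i=x_j(1+3\alpha)^i$, $0\le i<\ell$. They all lie in $[x_j,x_{j+1}]$. Run Count$(\{y_i\},\alpha,\delta)$ for all candidates in round robin, one query at a time. A candidate larger than $n$ returns $0$ at once.

The first value returned serves as $\tilde N(d)$ for all $d\in[x_j,x_{j+1})$. Beyond these intervals we set $\tilde N(d)=0$. Choose $\delta$ so that the events $\mathcal E$ of all the runs hold together with probability at least $19/20$. Every candidate lies in $(1\pm\varepsilon)d$, so the output is then an $\varepsilon$-approximation.

We claim that some candidate satisfies $R((1-\alpha)y_i)\le2R((1+\alpha)y_i)$. Otherwise $R((1-\alpha)y_{\ell-1})\ge1$, and since $(1-\alpha)y_{i+1}\ge(1+\alpha)y_i$, we also have $R((1-\alpha)y_i)>2R((1-\alpha)y_{i+1})$ for $i<\ell-1$. This gives $2m\ge2^{\ell-1}\ge n^2$, which is impossible.

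For that candidate, $t_{-\alpha}(y_i)\le2t_\alpha(y_i)\le2T_\alpha(G)$. The round robin lasts no longer than its run. Summing the bound of Lemma 3 over the intervals and applying Markov's inequality proves the first bound. The second follows from Theorem 1.

In the edge model, add a second procedure for every candidate $y$, with the same levels and stopping rule as in Step 6. At level $\kappa$ it draws a Poisson number of random edges, with mean $2\tilde m\rho$, and picks a uniform endpoint $v$ of each. Whenever $\deg(v)\ge y$, it adds $1/(\rho\deg(v))$ to $X$.

Here $\mathbb EX=(\tilde m/m)N(y)$, and each term is at most $\kappa/\Lambda$. By Fact 1 and the argument following (5), with probability at least $1-\delta$ this procedure returns a value in
$$(1\pm\alpha)(\tilde m/m)N(y)\subseteq(1\pm\varepsilon)N(y)$$
and reaches only levels $\kappa=\Omega(K(y))$. These levels take $O(\Lambda m/(yK(y)))$ queries in expectation. The round robin attains the smaller of the two costs, which gives $T^e_\alpha(G)$. □

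Since $yK(y)\ge h$ for all $y\ge1$, we always have $T^e_\alpha\le m/h$. Theorem 2 therefore recovers the $m/h$ bound of [4] up to polylogarithmic factors.

The improvement can be large. Take a clique on $n/2$ vertices, $n/2-1$ isolated vertices, and one more vertex joined to all the others. Then $h=n/2$, $z^2=\Theta(n)$ and $m=\Theta(n^2)$, so both $m/z^2$ and $m/h$ are $\Theta(n)$. All ranks beyond $n/2+1$ have degree one, so $T_\alpha=O(1)$ for fixed $\varepsilon$.

## 5 Tight bounds for graphs of small $h$-index

In this section $a=1$, random edges are not available, and $\varepsilon$ is fixed. Hidden constants may depend on $\varepsilon$. For a graph with at least one edge, define

$$\zeta=\inf_{y>h}yK(y),\qquad B(G)=\frac nh+\frac m\zeta .$$

### 5.1 The complexity of each graph

**Theorem 3.** *There is an $\varepsilon$-estimator, using standard queries, whose cost is $O(B(G)\log\log n)$ on every graph with an edge. If $1\le h=O(\sqrt n)$, then*
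$$\mathrm{opt}_\varepsilon(G)=\Theta(B(G))=\Theta\left(\frac nh+\frac m{z^2}+\frac m{\Delta_1}\right).$$

*Proof.* Run Count$(Y,\varepsilon,1/20)$, where $Y$ contains the powers of $1+\varepsilon$ in $[1,n]$. For $d\le n$, answer with the estimate at the largest $y\in Y$ with $y\le d$. For $d>n$, answer $0$. Here $\Lambda=O(\log\log n)$ and the parenthesis in (1) is $O(B(G))$. Markov's inequality gives the first claim.

From now on $h=O(\sqrt n)$, that is, $h=O(n/h)$. The $h$ largest degrees sum to at most $h^2+R(h+1)$, so
$$m\le h^2+R(h+1).\tag{6}$$

*The lower bound.* We have $t_{5\varepsilon}(h+1)\ge n/(2h)$. For $y>h$ we have $R(h+1)\le R((1+5\varepsilon)y)+2yh$, so (6) gives $m/(yK(y))\le t_{5\varepsilon}(y)+3h$. Hence $B(G)=O(T_{5\varepsilon}(G))$, and Theorem 1 applies.

*The upper bound.* We build an estimator tailored to $G$. It compares its input $G'$ with $G$ on:

1. the degrees of $\lceil Cn/(\varepsilon h)\rceil$ uniform vertices;
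2. for each power of two $r\le2h$, the degrees of $\lceil C/\varepsilon\rceil$ uniform vertices of rank at most $r$ in $G$;
3. $\lceil Cm/(\varepsilon^2\zeta)\rceil$ uniform entries among the $2m$ list entries of $G$.

If it finds no difference, it returns the function $N$ of $G$. Otherwise it reads all degrees of $G'$ and answers exactly. Its cost on $G$ is $O(B(G))$.

Suppose that $N$ is not an $\varepsilon$-approximation for $G'$, whose distribution we denote by $N'$. We show that a difference is found with probability at least $9/10$. Let $X$ be the set of vertices whose degrees differ in the two graphs. Test 1 suffices if $|X|\ge\varepsilon h/2$, so assume that $|X|<\varepsilon h/2$.

If $N(d)>(1+\varepsilon)N'((1-\varepsilon)d)$, then $X$ contains an $\varepsilon/2$ fraction of the $N(d)$ highest ranks. Hence $N(d)<h$, and Test 2 suffices.

If $N(d)<(1-\varepsilon)N'((1+\varepsilon)d)$, then at least $\varepsilon K(d)$ vertices have degree below $d$ in $G$ and at least $(1+\varepsilon)d$ in $G'$. They lie in $X$, so $K(d)<h/2$ and $d>h$. Each of them has at least $\varepsilon d/2$ new neighbors outside $X$. Each such adjacency changes a different list entry of $G$, namely one in the list of the new neighbor. Thus at least $\varepsilon^2dK(d)/2\ge\varepsilon^2\zeta/2$ entries differ, and Test 3 suffices.

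*The formula.* Let $y>h$. Either $N(y)=0$ and $y>\Delta_1$, or $yK(y)\ge\lceil y\rceil N(\lceil y\rceil)/2\ge z^2/2$. Thus $\zeta\ge\min\{\Delta_1,z^2/2\}$.

Conversely, $\zeta\le\Delta_1$, and $\zeta\le2dN(d)$ whenever $d>h$ and $N(d)>0$. For $1\le d\le h$, inequality (6) gives $m\le h^2+hN(d)+nd$. Since $N(d)\ge h$, it follows that $m/(dN(d))\le2h+n/h=O(n/h)$. □

### 5.2 Necessity of the $\log\log n$ factor

The extra factor arises when logarithmically many scales are equally hard and all of them must be estimated correctly.

**Theorem 4.** *For all large $n$ and every $\varepsilon$-estimator using local queries, there is a graph $G$ with $1\le h\le\sqrt n$ on which its cost is $\Omega(\mathrm{opt}_\varepsilon(G)\log\log n)$.*

*Proof.* Let $b=\lfloor n^{1/5}\rfloor$ and $L=\lfloor(\log_8b)/4\rfloor$. Start from the disjoint union of:

- $\lfloor n/(2b+2)\rfloor$ cliques on $b+1$ vertices, whose edges form a set $E_0$;
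- stars with $\lfloor b^2/i\rfloor$ leaves, for $i=1,\dots,b$;
- a set $P$ of at least $n/3$ isolated vertices.

For each *scale* $j=1,\dots,L$, put $D_j=8^j\lceil b^{3/2}\rceil$ and $k_j=16b^2/D_j$. Then $8b^{1/4}\le k_j\le2b^{1/2}$. Independently, include each edge of $E_0$ in a set $F_j$ with probability $\sigma=16b^2/|E_0|=\Theta(b/n)$, and each vertex of $P$ in a set $P_j$ with probability $k_j/|P|\le\sigma$.

Choose $x\in\{0,1\}^L$ uniformly, and call $j$ *active* if $x_j=1$. For every active $j$, distribute the edges of $F_j$ evenly among the vertices of $P_j$ by a fixed rule. Replace each edge $uv$ assigned to $w$ by $uw$ and $vw$, keeping the list positions at $u$ and $v$.

Call the sets *typical* if the $P_j$ are disjoint, the $F_j$ are disjoint and together form a matching, and all their sizes are within one percent of their means. The expected number of overlapping pairs is $O(L^2b^4/n)=o(1)$. Together with Chernoff bounds, this shows that the sets are typical with probability $1-o(1)$.

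For typical sets, the graph is simple, $b\le h\le2b$, and $m=O(nb)$. The stars ensure $\zeta\ge b^2/2$. By Theorem 3, $\mathrm{opt}_\varepsilon(G)=\Theta(n/b)$ for every $x$.

The vertices of an active $P_j$ have degree in $[1.9D_j,2.1D_j]$. An $\varepsilon$-approximation therefore has $\tilde N(D_j)\ge0.89k_j$ if $j$ is active. If $j$ is inactive, it has
$$\tilde N(D_j)\le1.1\left(\frac{b^2}{0.9D_j}+1.01\sum_{i>j}k_i\right)<\frac{k_j}4 .$$
Hence a correct output determines $x$.

Fix the coins of the estimator, and stop it after $q=\lfloor(\ln L)/(8\sigma)\rfloor$ queries. A query *hits* scale $j$ if it names a vertex of $P_j$, or if in the starting graph it exposes an edge of $F_j$. For typical sets, each answer is determined by the active scales hit so far, including those hit by the current query. For arbitrary sets, define the run by answering from those scales alone, and stop it if they do not define a simple graph.

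In this run, the sets of an active scale that has not been hit can be revealed one element at a time. The queries involve at most $2q$ distinct elements of $P\cup E_0$. Use independent uniform variables $\xi_{j,t}\in[0,1]$ to decide whether the $t$-th of them belongs to scale $j$. The scale can be hit only if $\min_{t\le2q}\xi_{j,t}\le\sigma$. Since $(1-\sigma)^{2q}\ge L^{-1/2}$, averaging over $x$ gives
$$\Pr(\text{every active scale is hit})\le\left(1-\tfrac12L^{-1/2}\right)^L=o(1).\tag{7}$$

Now fix typical sets. Given $x$, obtain $x^*$ by deactivating the scales that were not hit. The runs on $x$ and $x^*$ coincide, and the run on $x^*$ hits every active scale. A given output is correct for at most one $x$. So the number of vectors $x$ answered correctly is at most the number of vectors for which every active scale is hit.

Averaging over the sets and the coins, (7) yields a graph with typical sets on which the estimator answers correctly within $q$ queries with probability $o(1)$. If its cost on that graph were at most $q$, this probability would be at least $1/2-1/10$. The cost therefore exceeds $q=\Theta((n/b)\log\log n)$. □

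## 6 Conclusions

We expressed the number of queries needed to approximate the degree distribution of a graph through an explicit function of its degree sequence. The lower bound holds on every graph, for every tail of the distribution, with or without random edges. When $h=O(\sqrt n)$ and the accuracy is fixed, the local query complexity of the full distribution is determined up to a constant, and not knowing the graph costs a factor $\Theta(\log\log n)$ in the worst case.

Three questions remain open. For larger $h$, our comparison is with algorithms of accuracy $\Theta(\varepsilon/\log n)$, and we do not know how much of this slack is necessary. We have not optimized the polynomial dependence on $\varepsilon$. Finally, our lower bound in the edge model assumes that $m$ is known only approximately, and exact knowledge of $m$ may lower the complexity of particular graphs.

## References

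1. S. Aaronson. Quantum certificate complexity. *J. Comput. Syst. Sci.* 74(3), 2008.
2. S. Assadi and H.-A. Nguyen. Asymptotically optimal bounds for estimating H-index in sublinear time with applications to subgraph counting. APPROX/RANDOM 2022.
3. O. Ben-Eliezer, T. Grossman, and M. Naor. On the instance optimality of detecting collisions and subgraphs. arXiv:2312.10196.
4. A. Bishnu, D. Chanda, and G. Mishra. On estimating degree distribution in streaming and query models. arXiv:2507.21784.
5. P. Dagum, R. Karp, M. Luby, and S. Ross. An optimal algorithm for Monte Carlo estimation. *SIAM J. Comput.* 29(5), 2000.
6. T. Eden, S. Jain, A. Pinar, D. Ron, and C. Seshadhri. Provable and practical approximations for the degree distribution using sublinear graph samples. WWW 2018. arXiv:1710.08607.
7. T. Eden, A. Levi, D. Ron, and C. Seshadhri. Approximately counting triangles in sublinear time. FOCS 2015.
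8. R. Fagin, A. Lotem, and M. Naor. Optimal aggregation algorithms for middleware. *J. Comput. Syst. Sci.* 66(4), 2003.
9. C. Fan and W. Shin. The matching number characterizes the query complexity of edge counting and degree moment estimation. arXiv:2610.14604.
10. U. Feige. On sums of independent random variables with unbounded variance and estimating the average degree in a graph. *SIAM J. Comput.* 35(4), 2006.
11. O. Goldreich and D. Ron. Approximating average parameters of graphs. *Random Struct. Algorithms* 32(4), 2008.
12. C. Seshadhri. Problem 98: Estimating a graph's degree distribution. *Open Problems in Sublinear Algorithms*, sublinear.info, 2019.
13. O. Simpson, C. Seshadhri, and A. McGregor. Catching the head, tail, and everything in between: a streaming algorithm for the degree distribution. ICDM 2015.
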